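\documentclass[aps,prl,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\nn}{\nonumber}

\begin{document}

\title{What happens to the $\gamma\gamma^*\to\eta_c$ form factor beyond two loops?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The NRQCD coefficient of the $\gamma^*\gamma^{(*)}\to\eta_{c,b}$ form factor is known through
next-to-next-to-leading order (NNLO), and its agreement with the \textsc{BaBar} data depends on what is assumed about
higher orders. We compute, to all orders in $\alpha_s$ and for arbitrary spacelike virtualities of both photons, the
terms with the largest number of closed quark loops, light-by-light diagrams excepted. All of them are moments of one
elementary function. They include the two-quark-loop part of the three-loop coefficient. In $F(Q^2)/F(0)$ the Coulomb
singularity and the first two infrared renormalons cancel at every $Q^2$. Once the meson mass replaces twice the quark
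mass, the order-$v^2$ correction disappears as well, and the remaining ambiguity of this series is of order
$\Lambda_{\rm QCD}^3/m^3$. Adding the resummed terms to the complete NNLO result, we estimate an effective monopole
parameter of $9.7$--$10.0\;{\rm GeV}^2$, to be compared with the measured $8.5\pm0.9\;{\rm GeV}^2$.
\end{abstract}

\maketitle

The $B$ factories have turned exclusive charmonium production into a quantitative test of nonrelativistic QCD (NRQCD)
factorization~\cite{BBL}. Two-loop corrections are now available for many channels. They are often so large that the
outcome of the test hinges on orders that have not been computed.

The cleanest example is the $\gamma^*\gamma\to\eta_c$ transition form factor,
\begin{equation}
\langle\eta_c(P)|J^\mu_{\rm EM}|\gamma(k,\varepsilon)\rangle
=ie^2\epsilon^{\mu\nu\rho\sigma}\varepsilon_\nu q_\rho k_\sigma F(Q^2),\qquad q=P-k,\quad Q^2=-q^2 .
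\end{equation}
The leading NRQCD matrix element drops out of ${\cal R}=|F(Q^2)/F(0)|$. Between $2$ and $50\;{\rm GeV}^2$,
\textsc{BaBar} found~\cite{BaBar}
\begin{equation}
{\cal R}=\frac1{1+Q^2/\Lambda},\qquad \Lambda=8.5\pm0.6\pm0.7\;{\rm GeV}^2 .
\label{fit}
\end{equation}

The next-to-leading order (NLO) prediction~\cite{SangChen} describes these data. Feng, Jia and Sang~\cite{FJS}
computed the NNLO correction and obtained a ratio far above them. They traced the disagreement to their use of
different renormalization scales in $F(Q^2)$ and $F(0)$, a choice they argued to be the natural one. Later work
improved the agreement by means of the principle of maximum conformality~\cite{PMC}, a fixed scale~\cite{Babiarz}, or a
new factorization scheme~\cite{SIM}. Reference~\cite{Babiarz} also extended the NNLO result numerically to two virtual
photons, and Refs.~\cite{CLQ,LSZ} treat the timelike region. All these analyses stop at two loops. Their perturbative
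predictions differ through the higher-order terms that each prescription implicitly supplies.

Beyond two loops, results exist at the two ends of the $Q^2$ range. For $Q\gg m$, where $m$ is the quark pole mass, the
leading and next-to-leading collinear logarithms have been summed~\cite{JiaYang,Chung}. At $Q^2=0$, Braaten and
Chen~\cite{BC} summed the chains of light-quark bubbles, and showed that their first infrared renormalon cancels
against NRQCD matrix elements (see Refs.~\cite{BodwinChen,BCK} for the hadronic width). Neither limit covers the region
$Q\sim m$, where most events lie.

In this work we obtain the bubble-chain terms for all spacelike virtualities and all masses of the quarks in the
bubbles. As far as we know, this is the first gauge-invariant part of the three-loop coefficient, and of each higher
one, to be computed with its full $Q^2$ dependence. It is not the complete three-loop coefficient.

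Let the photons have virtualities $Q_i^2=s_im^2\ge0$. With one real photon we put $s_1=\tau$ and $s_2=0$. Define
\begin{equation}
\Delta=2+\frac{s_1+s_2}2,\qquad \kappa_1=-\kappa_2=\frac{s_1-s_2}4,\qquad H=\sqrt{\Delta^2-s_1s_2}.
\end{equation}
At lowest order in the velocity $v$, $F=C\,\langle\eta_Q|\psi^\dagger\chi|0\rangle/\sqrt m$, with
$C^{(0)}=2e_Q^2/(m^2\Delta)$. We consider the diagrams in which both photons attach to the open heavy-quark line. At
order $\alpha_s^{n+1}$ they contain at most $n$ closed quark loops, and the maximum is reached only by a single gluon
carrying $n$ bubbles. Following Neubert~\cite{Neubert}, we write these terms as integrals over the Euclidean gluon
virtuality $Km^2$:
\begin{align}
\frac{C}{C^{(0)}}\bigg|_{\rm chains}&=1+\frac{C_F}4\sum_{n\ge0}a^{n+1}\int_0^\infty\frac{dK}K\,w(K)\,[T_F\Pi(K)]^n,
\label{master}\\
\Pi(K)&=\frac{n_L}3\Big(\ln\frac{Km^2}{\mu_R^2}-\frac53\Big)
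+\sum_h2\int_0^1\!dx\,x(1-x)\ln\Big[1+x(1-x)\frac{Km^2}{m_h^2}\Big].\nn
\end{align}
Here $C_F=4/3$, $T_F=1/2$, and $a=\alpha_s(\mu_R)/\pi$ is the $\overline{\rm MS}$ coupling for $n_L$ massless flavors.
The sum runs over the massive flavors, $n_H$ of which have $m_h=m$. In the terms without a massive bubble, the
scaleless Coulomb part $4/\sqrt K$ of $w$ is to be dropped.

Our main result is the function $w$. In terms of
\begin{equation}
y_p=\frac{\sqrt{K^2+4K}-K}2,\qquad
y_r=\frac{2K}{K+\Delta+\sqrt{(K-\Delta)^2+4K}},\qquad
L_i=\frac1H\ln\frac{K+(\kappa_i+H/2)\,y_py_r}{K+(\kappa_i-H/2)\,y_py_r},
\label{defs}
\end{equation}
it is
\begin{equation}
w=P_1L_1+P_2L_2+w_A+w_\Sigma+w_Z,
\label{w}
\end{equation}
where
\begin{align}
P_i&=\frac{2\Delta}K+2-s_i+\frac2{H^2}\Big[s_1s_2(2+\kappa_i)-s_iK(K+4-\Delta+4\kappa_i)\Big],\nn\\
w_A&=\frac4{H^2}\Big\{\big[K(\Delta-1)+\Delta-s_1s_2\big]y_r+(H^2-2\Delta-K)\,y_p\Big\},\nn\\
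w_\Sigma&=y_r^2-2y_r-\frac2\Delta\big(y_r^2+2y_r-y_p^2-2y_p\big),\nn\\
w_Z&=y_p^2-2y_p+\frac{4(1+y_p)(1-y_p)^2}{2-y_p}.
\label{pieces}
\end{align}

We now derive Eq.~(\ref{w}). Set $m=1$ and consider $Q(p)\bar Q(p)\to\gamma^*(p-r)\gamma^*(p+r)$, so that $p^2=1$,
$r^2=1-\Delta$ and $p\cdot r=\kappa_1$. As in Ref.~\cite{FJS}, setting the relative momentum to zero before
integration yields the short-distance coefficient directly. The bubbles multiply the gluon propagator by a function
$f(-k^2)$. Its $k^\mu k^\nu$ part cancels, because the one-gluon diagrams are Abelian. The gluon therefore contributes
$(C_Fa/4)\int_kf/k^2$, where $\int_k=\int d^4k/(i\pi^2)$. The two orderings of the photons are equal by charge
conjugation, so we keep one.

Four-dimensional algebra is sufficient. In any dimension, the summed $K$ distribution has no $K^0$ term at either end.
At large $K$ this follows from the Ward identity and mass renormalization. At small $K$ it holds because the eikonal
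currents of a color-singlet pair with equal velocities cancel. The only divergence left is the Coulomb power
$K^{-1/2}$. Dimensional regularization sets it to zero, unless a massive bubble makes it convergent. The rest of the
integral converges, so $d\to4$ can be taken in the integrand.

Choose $\varepsilon_1$ and $\varepsilon_2$ orthogonal to each other and to $p$ and $r$. The spin projector is
${\cal P}=(\slashed p+1)\gamma_5$. The tree amplitude is $-E(p,r)/\Delta$, where
$E(x,y)={\rm Tr}[\slashed x\gamma_5\slashed\varepsilon_2\slashed y\slashed\varepsilon_1]$ is antisymmetric. Write the
part of $k$ in the $p$--$r$ plane as $k_\parallel=c_pp+c_rr$, put $\sigma=c_p+c_r$, and average over the transverse
direction. The quark denominators are $D_\pm=k^2\pm2k\cdot p$ and $D_r=k^2+2k\cdot r-\Delta$.

For the box diagram we use
\begin{equation}
(\slashed k+\slashed p+1)\gamma_\mu{\cal P}\gamma^\mu(\slashed k-\slashed p+1)
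=\big\{4k^2-4+(2k^2-4)\slashed p-4(k\cdot p)\slashed k+2[\slashed p,\slashed k]\big\}\gamma_5 .
\end{equation}
The trace with $\slashed\varepsilon_2(\slashed k+\slashed r+1)\slashed\varepsilon_1$ is $N_BE(p,r)$, with
$N_B=2k^2(1+c_r)-4-4c_p\,k\cdot p$. Partial fractions give
\begin{equation}
\frac{N_B}{D_+D_-}=\frac{1+\sigma-2/k^2}{D_+}+(p\to-p).
\label{box}
\end{equation}
The replacement $p\to-p$ sends $c_p\to-c_p$ and exchanges the two photons.

For the vertex correction, define
$\langle Y\rangle={\rm Tr}[{\cal P}\slashed\varepsilon_2Y\slashed\varepsilon_1]/E(p,r)$. Then
$\langle1\rangle=\langle\slashed p\rangle=0$ and $\langle\slashed r\rangle=\langle\slashed p\slashed r\rangle=1$. At
photon 1, with $\kappa=\kappa_1$, the numerator is
\begin{align}
N_V&=2\big\langle(\slashed r+1)\big[\slashed p(\slashed k_\parallel+\slashed r+1)
+\slashed k_\parallel(\slashed k_\parallel+\slashed r)\big]\big\rangle\nn\\
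&=c_pD_++c_rD_r-\sigma k^2+4\kappa+4(1+\kappa)\sigma-\Delta c_r .
\end{align}
The first two terms integrate to zero, since each cancels the only denominator that depends on the corresponding
vector. Relative to the tree amplitude the box carries a factor $-\Delta$. The vertex and the first term of
Eq.~(\ref{box}) thus add up to
\begin{equation}
T_1=\int_kf\,\frac{-\sigma k^2+4\kappa-\Delta+(4+4\kappa-\Delta)\sigma-\Delta c_r+2\Delta/k^2}{k^2D_+D_r}.
\label{T}
\end{equation}
The other vertex and the other half of the box give $T_2$, obtained by $s_1\leftrightarrow s_2$.

To extract the $K$ distribution, let $D=k^2+2k\cdot V-A$ with $A\ge0$ and $A+V^2>0$. Then
\begin{equation}
\int_k\frac{f\,\{1,k^\mu\}}{-D}=\int_0^\infty\!dK\,f(K)\Big\{y,\,-\frac{y^2}2V^\mu\Big\},\qquad
\int_k\frac{f\,\{1,k^\mu\}}{D^2}=\int_0^\infty\!dK\,f(K)\,\frac yS\,\{1,\,-yV^\mu\},
\label{ang}
\end{equation}
where $S=[(K+A)^2+4KV^2]^{1/2}$ and $y=2K/(K+A+S)$. When $f$ is a power of $K$, these are the usual Feynman-parameter
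formulas after the substitution $K=y(A+yV^2)/(1-y)$. This substitution is monotonic on $0<y<1$, because
$dK/dy=S/(1-y)>0$. Other $f$ follow by Mellin transformation. The choices $(V,A)=(p,0)$ and $(r,\Delta)$ give $y_p$ and
$y_r$.

Now combine $D_+$ and $D_r$ with a parameter $x$, and write $s=s_1$. Then $V=(1-x)p+xr$, $A=x\Delta$, and
$A+V^2=1+x(1-x)s>0$. With $z=xy$ and $d\nu=y\,dx/S$, Eq.~(\ref{ang}) replaces $\sigma\to-y$ and $c_r\to-z$. The
contribution of $T_1$ to $w$ is therefore
\begin{equation}
\int d\nu\,\Big[(K+4+4\kappa-\Delta)\,y-\Delta z+\frac{2\Delta}K+\Delta-4\kappa\Big].
\label{wT}
\end{equation}
As $x$ runs from $0$ to $1$, the point $(y,z)$ moves from $(y_p,0)$ to $(y_r,y_r)$ along the conic
\begin{equation}
{\cal G}\equiv y^2+byz-sz^2+Ky+\Delta z-K=0,\qquad b=s-\Delta=2\kappa-2,\qquad b^2+4s=H^2 .
\end{equation}
Along this arc $dy=-\partial_z{\cal G}\,d\nu$ and $dz=\partial_y{\cal G}\,d\nu$. The conic has the rational parameter
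$t=y_pz/[K+y_p(y+bz/2)]$, in which $d\nu=dt/(1-H^2t^2/4)$. Since $t$ runs from $0$ to $y_py_r/(K+\kappa y_py_r)$, we
get $\int d\nu=L_1$. Integrating the equations for $dy$ and $dz$ gives two linear relations, with solution
\begin{align}
H^2\!\int y\,d\nu&=by_p+(2s-b)y_r-(b\Delta+2sK)L_1,\nn\\
H^2\!\int z\,d\nu&=(b+2)y_r-2y_p+(2\Delta-bK)L_1 .
\end{align}
Inserting these into Eq.~(\ref{wT}) and adding $T_2$ produces $P_1L_1+P_2L_2+w_A$.

It remains to include the self-energy. By Eq.~(\ref{ang}), its distribution is $(y_r^2-2y_r)\slashed r+4y_r$. On shell
this becomes the distribution of the pole-mass counterterm,
\begin{equation}
w_m=y_p^2+2y_p=2\sqrt K+\dots
\label{wm}
\end{equation}
We subtract $w_m$, use $\langle(\slashed r+1)(X\slashed r+Y)(\slashed r+1)\rangle=(2-\Delta)X+2Y$, and divide by
$-\Delta$. The result is $w_\Sigma$. The derivative of the self-energy with respect to $\slashed r$ at
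$\slashed r=1$, where $\partial y_r/\partial r^2=(1-y_p)^2/(2-y_p)$, gives the wave-function term $w_Z$. This
completes the derivation.

For massless bubbles and $\mu_R=m$, Eq.~(\ref{master}) becomes
\begin{equation}
1+\frac{C_F}4\sum_{n\ge0}a^{n+1}\Big(\!-\frac{T_Fn_L}3\Big)^nd_n,\qquad
d_n=\partial_u^n\big[e^{5u/3}B(u)\big]_{u=0},\qquad
B(u)={\cal M}[w]\equiv\int_0^\infty\!\frac{dK}{K^{1+u}}\,w(K).
\end{equation}
The Borel transform $B$ is continued analytically from $-1<{\rm Re}\,u<-1/2$. The two-loop term is
$-C_FT_Fn_Ld_1a^2/12$, and the three-loop term is $C_FT_F^2n_L^2d_2a^3/36$.

With one real photon, $B$ can be found explicitly at small and at large $\tau$. At $\tau=0$ both logarithms equal
$L_0=\frac12\ln[(1-y_r)/(1-y_p)]$, and Eq.~(\ref{w}) gives
\begin{align}
w&=(8/K+4)L_0+(K-2)(y_r-y_p)+y_p^2+w_Z,\nn\\
2\,\partial_\tau w&=K+2-(K^2+2K+4)L_0+2(K+1)y_p-\frac{2(K^2+K+2)}{\sqrt{K^2+4}} .
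\end{align}
Taking $y_p$ or $1-y_r$ as the variable turns each Mellin integral into a Beta function. With
\begin{equation}
G_p(u)=\frac{\Gamma(1+u)\Gamma(1-2u)}{\Gamma(1-u)},\qquad G_e(u)=G_p(u/2),\qquad
G_o(u)=\frac{\Gamma(\frac{1+u}2)\Gamma(1-u)}{\Gamma(\frac{1-u}2)},
\end{equation}
one finds
\begin{gather}
{\cal M}[y_p]=\frac{G_p}{u(1-u)},\qquad {\cal M}[\ln(1-y_p)]=-\frac{G_p}{u^2},\qquad
{\cal M}[w_Z]=-\frac{6(1+u)G_p}{u(2-u)},\nn\\
{\cal M}[y_r]=\frac{G_o}{u(1-u)},\qquad {\cal M}[\ln(1-y_r)]=-\frac{G_e}{u^2},\qquad
{\cal M}\big[(K^2+4)^{-1/2}\big]=-\frac{G_o}{2u}.
\end{gather}
A factor $K$ shifts $u\to u-1$, pure powers drop out, and $y_p^2=K(1-y_p)$. Hence, at $\tau=0$,
\begin{align}
B={}&G_p\Big[\frac2{u^2}+\frac1u-\frac2{1-u}-\frac3{2-u}-\frac2{(1+u)(1+2u)}\Big]
-\frac{4G_e}{u^2(2-u)}-\frac{4G_o}{1-u^2},\label{B0}\\
2\,\partial_\tau B={}&G_p\Big[-\frac2{u^2}-\frac1{2u}+\frac2{1-u}+\frac2{(1-u)^2}-\frac5{2(2-u)}-\frac3{(2-u)^2}\Big]\nn\\
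&+G_e\Big[\frac2{u^2}-\frac3{2u}+\frac1{2(2-u)}-\frac1{(2-u)^2}\Big]
+G_o\Big[\frac2u+\frac4{1-u}+\frac2{(1-u)^2}\Big].\label{B1}
\end{align}
Equation~(\ref{B0}) is the case first treated in Ref.~\cite{BC}. With $\ell=\ln2$ it yields
\begin{equation}
d_0(0)=\frac{\pi^2}2-10,\qquad
\frac{d_1(0)}{12}=\frac{13\pi^2}{144}+\frac23\ell+\frac7{24}\zeta(3)-\frac{41}{36},\qquad d_2(0)=-14.880 .
\end{equation}
The first two values are exactly the NLO coefficient and the two-loop $n_L$ term given in Ref.~\cite{FJS}.
Equation~(\ref{B1}) determines the slope at every order. It gives $d_0'(0)=4-2\ell-\pi^2/4$, in agreement with the
known NLO function, and $d_1'(0)=0.5754$. At three loops,
\begin{equation}
d_2'(0)=\frac{881}{18}-\frac{374}9\ell+\frac{56}3\ell^2-\frac83\ell^3+\frac{19\pi^2}{72}-\frac{\pi^2\ell}3
-\frac{185}{24}\zeta(3)-\frac{3\pi^4}{16}=1.0148 .
\end{equation}

For $\tau\to\infty$, the function $w$ tends to $w_c$ at fixed $K$, and to $w_h$ at fixed $\xi=K/\Delta$:
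\begin{align}
w_c&=\frac2K\ln\frac{1+y_p}{1-y_p}-2\ln(1+y_p)+4y_p+w_Z,\nn\\
w_h&=\begin{cases}3-2\xi+5\xi^2-(2+4\xi+4\xi^2)\,\ell,&\xi<1,\\
2+4\xi-(2+4\xi+4\xi^2)\ln(1+1/\xi),&\xi>1.\end{cases}
\end{align}
Both reduce to $3-2\ell$ in the overlap $1\ll K\ll\Delta$. Up to power corrections in $\tau$, $B$ is then the sum of
their Mellin transforms,
\begin{equation}
B\to\Delta^{-u}\Big[\frac{(1+u)(2\Psi-3)}{u(1-u)}+\frac{3-4\Psi}{2-u}\Big]
+\Phi\Big[\frac4{1+u}-\frac2u\Big]+G_p\Big[\frac3u-\frac4{1+2u}+\frac4{1-u}-\frac9{2-u}\Big],
\end{equation}
where $\Psi=\int_0^1dy\,y^u/(1+y)$ and $\Phi=\int_0^1dy\,y^{-2u}(1-y)^u/(1+y)$. This reproduces the NLO limit
$d_0\to(3-2\ell)\ln\tau+\ell^2+3\ell-9-\pi^2/3$~\cite{SangChen}. For $\mu_R\propto Q$ it also gives the two-loop
double logarithm $-(3-2\ell)C_FT_F\ln^2\tau/24$ per flavor, as found in Ref.~\cite{LSZ}. At three loops it fixes every
logarithm and the constant:
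\begin{equation}
d_2\to0.538\,{\cal L}^3-4.759\,{\cal L}^2+6.025\,{\cal L}-16.01,\qquad {\cal L}=\ln\frac\tau2-\frac53 .
\end{equation}

We turn to the large orders. The function $w$ is smooth for $K>0$, analytic in $1/K$ at infinity, and has a Laurent
series in $\lambda=\sqrt K$ at the origin. Consequently $B$ has only simple poles, and a term $w_j\lambda^j$ in $w$
produces the pole $w_j/(j/2-u)$. The $w_j$ follow from
\begin{gather}
y_p=\lambda-\frac{\lambda^2}2+\frac{\lambda^3}8-\frac{\lambda^5}{128}+\dots,\qquad
y_r=\frac K\Delta-\frac{K^2}{\Delta^3}+\frac{(2-\Delta)K^3}{\Delta^5}+\dots
\end{gather}
At order $\lambda$, the four pieces $\sum_iP_iL_i$, $w_A$, $w_\Sigma$ and $w_Z$ contribute
$\frac{4H^2}{3\Delta^2}-\frac32-\frac4\Delta+\frac{8\Delta}{H^2}$, $\;4-\frac{8\Delta}{H^2}$, $\;\frac4\Delta$ and
$-3$, respectively. Altogether,
\begin{equation}
w=\frac4\lambda+\Big(\frac56-\frac{4s_1s_2}{3\Delta^2}\Big)\lambda-2\lambda^2+O(\lambda^3).
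\label{IR}
\end{equation}
For $s_2=0$ one has $H=\Delta$, $P_2=2\Delta/K+2$ and $P_1-P_2=-2(\Delta-2)[1+2K(K+\Delta)/\Delta^2]$.
Table~\ref{tabIR} carries this case one order further.

\begin{table}[htb]
\begin{tabular}{|c|ccc|}
\hline
 & $\lambda$ & $\lambda^2$ & $\lambda^3$\\
\hline
$P_2(L_1+L_2)$ & $11/6$ & $\;-2+4\varrho-4\varrho^2\;$ & $363/160-20\varrho/3+4\varrho^2$\\
$(P_1-P_2)L_1$ & $-2+4\varrho$ & $2-6\varrho+4\varrho^2$ & $-23/12+23\varrho/6$\\
$w_A$ & $4-8\varrho$ & $-2+4\varrho+4\varrho^2$ & $1/2-\varrho-4\varrho^2$\\
$w_\Sigma$ & $4\varrho$ & $-2\varrho-4\varrho^2$ & $-3\varrho/2$\\
$w_Z$ & $-3$ & $0$ & $15/8$\\
\hline
$w$ & $5/6$ & $-2$ & $1309/480-16\varrho/3$\\
\hline
\end{tabular}
\caption{Small-$K$ coefficients for one real photon, with $\varrho=1/\Delta$.\label{tabIR}}
\end{table}

Products of chains have fewer quark loops at a given order. The chain terms of ${\cal R}$ are therefore those of
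Eq.~(\ref{master}) with $w$ replaced by $\delta w=w(K;\tau)-w(K;0)$. Equation~(\ref{IR}), Table~\ref{tabIR} and the
expansion of Eq.~(\ref{w}) in $1/K$ give
\begin{equation}
\delta w=\frac83\,\frac\tau{4+\tau}\,K^{3/2}+O(K^2)\quad(K\to0),\qquad
\delta w=-\frac{2\tau}{3K}+\frac{\tau(22+\tau)}{6K^2}+O(K^{-3})\quad(K\to\infty).
\label{dw}
\end{equation}
Thus, {\it for every $Q^2$, the Borel transform of the chain terms of ${\cal R}$ is analytic in the strip
$-1<{\rm Re}\,u<3/2$.} The Coulomb pole at $u=-1/2$ and the infrared renormalons at $u=1/2$ and $u=1$ are present in
$F$, and all three cancel in the ratio. The coefficients $d_n$ grow like $2^nn!$. In
$\delta d_n=d_n(\tau)-d_n(0)$, the fixed-sign growth is only $(2/3)^nn!$. The ultraviolet pole at $u=-1$ adds an
alternating $n!$ term, which is Borel summable.

To profit from this cancellation we must also remove the pole mass from the tree-level monopole, because by
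Eq.~(\ref{wm}) it has its own renormalon at $u=1/2$. The tree-level relativistic correction is given in Eq.~(2.25) of
Ref.~\cite{Babiarz}. In our variables it multiplies $C^{(0)}$ by
\begin{equation}
1-\langle v^2\rangle\Big(\frac23+\frac2\Delta+\frac{s_1s_2}{3\Delta^2}\Big).
\label{v2}
\end{equation}
As was done at $Q^2=0$ in Ref.~\cite{BC}, we introduce the meson mass $M$ through the Gremm--Kapustin relation
$M^2=4m^2[1+\langle v^2\rangle+O(v^4)]$~\cite{GK}. The term $2/\Delta$ then converts $1/(Q_1^2+Q_2^2+4m^2)$ into
$1/(Q_1^2+Q_2^2+M^2)$, and the term $2/3$ cancels in the ratio. With one real photon nothing else remains:
\begin{equation}
{\cal R}=\frac{1+\delta(\tau)}{1+Q^2/M^2}.
\label{R}
\end{equation}
Here $\delta$ is the radiative correction to the ratio of the leading coefficients. The omitted terms are of order
$\alpha_sv^2$ or of higher order in $v$. Equation~(\ref{R}) contains no NRQCD matrix element, and its bubble-chain
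ambiguity starts at $\Lambda_{\rm QCD}^3/m^3$.

The last term of Eq.~(\ref{v2}) provides an all-order check. By Eq.~(\ref{wm}), $\langle v^2\rangle\simeq M/m-2$ has the
infrared distribution $-4\lambda$. That term therefore contributes $+4s_1s_2\lambda/(3\Delta^2)$, which cancels the
kinematic dependence of the order-$\lambda$ term in Eq.~(\ref{IR}), as factorization requires. With two virtual
photons, then, $\langle v^2\rangle$ must be kept in order to cancel the leading renormalon.

At intermediate $\tau$ we evaluated the moments of $\delta w$ by hand. We used the trapezoidal rule in $\ln K$ on the
nodes $K=2^j$, and summed the two tails from the small- and large-$K$ expansions. For example, at $\tau=23/5$ the
values of $\delta w$ for $j=-4,\dots,5$ are
\begin{equation}
0.01728,\ \ 0.04335,\ \ 0.10170,\ \ 0.21145,\ \ 0.34715,\ \ 0.34365,\ \ 0.08052,\ \ {-0.11200},\ \ {-0.11794},\ \ {-0.07670}.
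\end{equation}
The results appear in Table~\ref{tabnum}. At each point $\delta d_0$ agrees with the analytic NLO function to better
than $10^{-3}$.

The two-loop benchmarks of Ref.~\cite{Babiarz} allow sharper tests. At $\tau=23/5$, adding our differences to the
on-shell values of Ref.~\cite{FJS}, we obtain $-0.7176$ and $0.1969$ for the coefficients of $C_FT_Fn_La^2$ and
$C_FT_Fn_Ha^2$. The published values are $-0.71757$ and $0.19687$. At $s_1=s_2=209/30$ we obtain $-0.3484$ for the
$n_L$ coefficient, and the published value at the adjacent point $(207/30,\,211/30)$ is $-0.34842$. The same nodes
give the new three-loop terms. At $\tau=23/5$ and $\mu_R=m$, the two-bubble part of $\delta$ is
\begin{equation}
C_FT_F^2\,\big(0.063\,n_L^2-0.070\,n_Ln_H-0.031\,n_H^2\big)\,a^3 .
\end{equation}

\begin{table}[htb]
\begin{tabular}{|l|ccc|}
\hline
$\tau$ & $4.6$ & $10$ & $25$\\
\hline
$\delta d_0$ & $0.527$ & $0.944$ & $1.683$\\
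$\delta d_1$ & $1.833$ & $3.011$ & $4.63$\\
$\delta d_2$ & $2.27$ & $2.64$ & $1.37$\\
$\delta d_2$ implied by unequal scales & $-16.2$ & $-23.3$ & $-38.4$\\
\hline\hline
$Q^2$ (GeV$^2$) & $10.2$ & $22.3$ & $55.7$\\
$\delta$, order $a$ & $0.020$ & $0.035$ & $0.063$\\
$\delta$, order $a^2$ (from Refs.~\cite{Babiarz,FJS}) & $0.008$ & $0.013$ & $0.014$\\
$\delta$, chains beyond $a^2$ & $0.016$ & $0.022$ & $0.025$\\
renormalon ambiguity of $\delta$ & $0.005$ & $0.006$ & $0.008$\\
\hline
${\cal R}$ from Eq.~(\ref{R}) & $0.485(7)$ & $0.306(6)$ & $0.152(3)$\\
${\cal R}$ from the fit (\ref{fit}) & $\;0.454(27)\;$ & $\;0.276(22)\;$ & $\;0.132(12)\;$\\
$\Lambda_{\rm eff}=Q^2{\cal R}/(1-{\cal R})$ (GeV$^2$) & $9.7(3)$ & $9.8(3)$ & $10.0(3)$\\
\hline
\end{tabular}
\caption{Upper part: chain coefficients of the normalized form factor at $\mu_R=m$. Lower part: estimates for the
$\eta_c$. The theory error shown is the full size of the terms beyond NNLO. The last column lies slightly above the
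measured range.\label{tabnum}}
\end{table}

A scale prescription can now be tested against an actual three-loop term. Reference~\cite{FJS} truncates $F(Q^2)$ at
two loops with $\mu_R^2=m^2(1+\tau)$, and $F(0)$ with $\mu_R=m$. Re-expanding in $\alpha_s(m)$ shows that this amounts
to replacing $\delta d_2$ by
\begin{equation}
-2\,d_1(\tau)\ln(1+\tau)-d_0(\tau)\ln^2(1+\tau).
\end{equation}
At the points of Table~\ref{tabnum}, this expression has the wrong sign and is at least seven times too large. The
reason is that $d_0$ and $d_1$ are dominated by $Q^2$-independent contributions, whose cancellation is undone by
unequal scales. The rise found in Ref.~\cite{FJS} comes from the same re-expansion acting on the large
$n_L$-independent two-loop constant. The corresponding three-loop term has one quark loop fewer, and we have not
computed it. However, that constant depends on the NRQCD factorization scale and scheme~\cite{FJS,SIM}, while
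${\cal R}$ does not.

To estimate the effect of higher orders on the $\eta_c$ we use naive non-Abelianization~\cite{BG,BB}, which replaces
$-\frac43T_Fn_L$ by $\beta_0=9$. Unlike the results above, this step is an approximation. It can be tested at two
loops. At the three points of Table~\ref{tabnum} it gives $1.37$, $2.26$ and $3.47$ for the $a^2$ coefficient of
$\delta$. The exact values without light-by-light diagrams, from Refs.~\cite{Babiarz,FJS}, are $2.24$, $3.35$ and
$4.43$. The approximation thus captures 60--80\% of this correction to the ratio, although it fails for $F$ itself.
The light-by-light diagrams add $-1.57$, $-2.26$ and $-3.29$, and are included in the table.

The sum of the massless chains is
\begin{equation}
\delta_{\rm chains}=\frac{C_F}{\beta_0}\;{\rm PV}\!\int_0^\infty\frac{dK}K\,\frac{\delta w(K)}{\ln(K/K_\Lambda)},\qquad
\ln K_\Lambda=\frac53-\frac{4\pi}{\beta_0\alpha_s(m)} .
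\end{equation}
With one-loop running it does not depend on $\mu_R$. We subtract its first two orders and add the remainder to the
complete NNLO ratio, expanded in $\alpha_s(m)$. The inputs are $M=2.984$ GeV and $\alpha_s(m)=0.35$, so that
$K_\Lambda=0.098$. Inside $\delta$ we set $m=M/2$, which is allowed up to terms of order $\alpha_sv^2$. As the
renormalon ambiguity we take $(C_F/\beta_0)\,\delta w(K_\Lambda)$. It is below one percent, about twenty times smaller
than the ambiguity $4(C_F/\beta_0)\sqrt{K_\Lambda}\,\tau/(4+\tau)$ of a monopole written with the pole mass.

The chains beyond NNLO raise ${\cal R}$ by about two percent. The three resulting points lie close to a single
monopole, and $\Lambda_{\rm eff}$ exceeds the \textsc{BaBar} value by $1.2$--$1.5$ standard deviations. These
deviations are fully correlated, since they refer to one fit parameter. Our error is an estimate and not a bound. The
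three-loop terms with fewer than two quark loops, the higher-order light-by-light diagrams, and the corrections of
order $\alpha_sv^2$ are not included in the exact results above.

In summary, one elementary function determines the leading quark-loop terms of the $\gamma^*\gamma^*\to\eta_Q$ form
factor at every order, including the charm-mass effects in these terms for the $\eta_b$. In this sector the normalized
single-tag form factor is much less sensitive to long distances than $F(Q^2)$ or $F(0)$, and it shows no sign of a
breakdown of NRQCD factorization. A measurement of $\Lambda$ to about $0.3\;{\rm GeV}^2$ at \textsc{Belle}~II would test
the predicted excess of $\Lambda_{\rm eff}$ over $M^2=8.9\;{\rm GeV}^2$.

\end{document}
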